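\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{proposition}[theorem]{Proposition.}
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example.}
\newtheorem{examples}[theorem]{Examples.}
\newtheorem{remark}[theorem]{Remark.}
\newtheorem{definition}[theorem]{Definition.}}

\newcommand{\pf}{\noindent{\bf Proof.}\enspace}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1.}\enspace}
\newcommand{\qed}{\quad$\square$\bigskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
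\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
{\LARGE\bf Categorical Quotients of Torus Actions

\bigskip

and Rational Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract.}\enspace
We determine the normal complex varieties that occur as categorical
quotients of smooth varieties. Whatever the acting group, they are the
varieties obtained from a resolution by universally contracting
finitely many rational curves, and each of them is already a quotient
by $\CC^*$. There is a projective quotient map whose fibres are the
classes of orbit closure equivalence if and only if the fibres of a
resolution are rationally chain connected. In particular, every
projective variety with log terminal singularities is the categorical
quotient of a smooth projective variety by $\CC^*$. We also solve the
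existence problem for categorical prequotients of subtorus actions on
toric prevarieties: such a quotient exists if and only if the toric
prequotient is submersive with connected fibres.}

\section*{Introduction}

A {\it categorical quotient} of a $G$--variety $X$ is an invariant
morphism $X\to Y$ through which all invariant morphisms to varieties
factor uniquely. If non--separated spaces are admitted, one speaks of a
{\it categorical prequotient}. This article is concerned with two
questions on these notions: when does such a quotient exist, and which
varieties $Y$ can occur?

For the action of a subtorus on a toric variety or prevariety,
A.~A'Campo--Neuen and J.~Hausen constructed quotients that are
universal for toric morphisms (see \cite{AH1}, \cite{AH2}). They showed
in \cite{AH3} that categorical quotients and prequotients may fail to
exist, and that either one can exist without the other. Sufficient
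conditions for the separated problem, based on a curve lifting property
called weak properness, are given in \cite{AH3} and \cite{AC}. For
groups without characters acting on factorial varieties, see
\cite{ACH}.

In the first part we settle the non--separated problem for subtorus
actions: {\it A categorical prequotient exists if and only if the toric
prequotient is submersive and has connected fibres} (see Theorem
\ref{toric}). Both conditions can be read off from the output of the
algorithm of \cite{AH2}. The main point is to compare arbitrary
invariant morphisms with toric ones. This is done by means of Newton
polytopes, in analogy with the logarithmic convexity of Reinhardt
domains of holomorphy.

The second part contains our main results. D.~Cox presented toric
varieties as good quotients of open subsets of affine spaces (see
\cite{Co}), and by \cite{AH2}, Corollary 8.3, all toric prevarieties
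are categorical prequotients of such sets by tori. How far do quotient
presentations with a smooth total space reach? For good quotients the
restrictions are strong. A good quotient of a smooth variety by a
reductive group is Cohen--Macaulay, has rational singularities and is
even of klt type (see \cite{HR}, \cite{Bo}, \cite{BGLM}). If the group
is a torus, the singularities are \'etale locally toric (see
\cite{Lu}).

For categorical quotients, none of these restrictions holds, and the
answer is governed by rational curves. Let $\tY\to Y$ be a resolution
of a normal variety. We prove: {\it $Y$ is a categorical quotient of a
smooth variety if and only if $\tY\to Y$ is the universal contraction
of finitely many rational curves.} In that case the group may be taken
to be $\CC^*$ and the quotient map to be projective. Alternatively, one
may take a torus acting on a smooth quasi--affine variety (see Theorem
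\ref{main1}).

In a good quotient, the points of a fibre are linked by orbit closures.
We also characterize when this feature can be retained with a proper
quotient map: {\it this is possible if and only if the fibres of
$\tY\to Y$ are rationally chain connected} (see Theorem \ref{main2}).
By a theorem of C.~Hacon and J.~McKernan, this covers all varieties
with klt singularities (see Corollary \ref{klt}). It also covers
singularities that are neither rational nor Cohen--Macaulay.

The idea of the proof is to make a given family of rational curves
contractible, after passing to a product and blowing up, in such a way
that the $\CC^*$--variety associated to the contraction is smooth. The
latter variety is familiar from the description of flips by variation
of quotients (see \cite{Th}, \cite{Wl}). Sections 3 to 5 are
independent of Section 2.

\section{Categorical Prequotients}

We work over $\CC$. Prevarieties are reduced and of finite type, and a
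variety is an irreducible separated prevariety. Points are closed
unless they are called generic. A surjective morphism is {\it
submersive} if its target carries the quotient Zariski topology.

Non--separated targets put strong topological constraints on a
quotient:

\begin{proposition}\label{top}
Let a connected algebraic group $G$ act on an irreducible prevariety
$X$, and let $q\colon X\to Q$ be a categorical prequotient. Then $q$ is
submersive and has connected fibres.
\end{proposition}

\pf For a closed subset $C\subsetneq Q$, let $Q_C$ consist of two
copies of $Q$ glued along $Q\setminus C$, with inclusions
$\iota_1,\iota_2\colon Q\to Q_C$. If $C$ is a point outside $q(X)$,
then $\iota_1\circ q=\iota_2\circ q$, which contradicts uniqueness of
factorizations. So $q$ is surjective.

We claim that $q^{-1}(C)$ is connected for every connected closed
subset $C$. This is clear for $C=Q$. Otherwise, suppose that
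$q^{-1}(C)$ is a disjoint union of non--empty closed sets $A_1$ and
$A_2$. These are $G$--stable. The maps $\iota_1\circ q$ on
$X\setminus A_2$ and $\iota_2\circ q$ on $X\setminus A_1$ glue to an
invariant morphism $X\to Q_C$, which is of the form $g\circ q$. Then
the disjoint closed sets $g^{-1}(\iota_i(C))=q(A_i)$ disconnect $C$.
This proves the claim. In particular, the fibres are connected.

Finally, let $B\subset Q$ have a closed preimage. Then $B$ is
constructible. If it is not closed, there is a closed irreducible curve
$C\subset Q$ such that $C\setminus B$ is finite and non--empty. The
closed sets $q^{-1}(C\cap B)$ and $q^{-1}(C\setminus B)$ then
disconnect $q^{-1}(C)$, contrary to the claim. \qed

\begin{definition}
For a $G$--variety $X$, let $R_\ell\subset X\times X$ be the set of
pairs $(x,x')$ for which there are points $x=x_0,\dots,x_\ell=x'$ with
$\overline{Gx_{i-1}}\cap\overline{Gx_i}\ne\emptyset$ for all $i$. The
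union of the $R_\ell$ is an equivalence relation. We call its classes
the {\it orbit classes} of $X$.
\end{definition}

\begin{remark}\label{descent}
Every invariant morphism to a prevariety is constant on the orbit
classes. Moreover, let $p\colon X\to Y$ be a proper surjection of
normal varieties with connected fibres. Then $p$ is closed and
$p_*\OO_X=\OO_Y$. Hence every morphism from $X$ to a prevariety that is
constant on the fibres of $p$ factors uniquely through $p$.
\quad$\diamondsuit$
\end{remark}

\section{Subtorus Actions}

Let $X$ be a toric prevariety with acting torus $T$. Let $N$ be the
lattice of one parameter subgroups $\lambda_v$ of $T$ and $M$ its dual.
We use the description of \cite{AH2}, Sections 2 and 3. The set
$\Omega(X)$ of $T$--orbits is ordered by writing $\omega'\prec\omega$
if $\omega$ lies in the closure of $\omega'$. Its least element, the
open orbit, is denoted by $0$. An orbit $\omega$ has a cone
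$\sigma_\omega$, an affine chart $X_\omega$, a distinguished point
$x_\omega$ and a generic point $\eta_\omega$. Cones are rational and
polyhedral, and $\sigma^\circ$ is the relative interior of $\sigma$.

Fix a subtorus $H\subset T$. By \cite{AH2}, Theorems 7.2 and 7.5, there
is a {\it toric prequotient} $p\colon X\to Y$, that is, a universal
$H$--invariant toric morphism to a toric prevariety. It is given by a
surjective lattice homomorphism $P$ and an order preserving map
$\pp\colon\Omega(X)\to\Omega(Y)$ with
$P(\sigma_\omega^\circ)\subset\sigma_{\pp(\omega)}^\circ$. Our aim in
this section is the following.

\begin{theorem}\label{toric}
The following statements are equivalent:
\begin{enumerate}
\item The action of $H$ on $X$ has a categorical prequotient.
\item The map $p$ is submersive and has connected fibres.
\item For every $\nu\in\Omega(Y)$, the partially ordered set
$\pp^{-1}(\nu)$ is connected and
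$$\sigma_\nu=\bigcup_{\pp(\omega)\prec\nu}P(\sigma_\omega).$$
\end{enumerate}
If they hold, then $p$ is the categorical prequotient.
\end{theorem}

We begin with rational functions on $T$. Let $\sigma$ be a cone in $N$,
not necessarily strictly convex, and let $h,b\in\CC[M]$ be non--zero. A
{\it witness on $\sigma$} for the fraction $h/b$ is an exponent
$u\in\supp(b)$ with
$$\supp(h)\cup\supp(b)\subset u+\sigma^\vee .$$
Let $A_\sigma\subset\CC(T)$ consist of zero and all functions
represented by a fraction having a witness on $\sigma$. This is the
localization of $\CC[\sigma^\vee\cap M]$ at the prime ideal spanned by
the characters $\chi^u$ with $u\notin\sigma^\perp$. In particular,
$A_{\sigma_\omega}=\OO_{X,\eta_\omega}$. If $\sigma\subset\kappa$, then
$A_\kappa\subset A_\sigma$, and this inclusion is local if $\sigma$
meets $\kappa^\circ$.

\begin{lemma}\label{newton}
Let $h/b\in A_\varrho$ be a fraction in lowest terms.
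\begin{enumerate}
\item The fraction $h/b$ itself has a witness on $\varrho$.
\item If the cone $\tau$ meets $\varrho^\circ$, then every witness for
$h/b$ on $\tau$ is a witness on $\varrho+\tau$. In particular,
$A_\varrho\cap A_\tau\subset A_{\varrho+\tau}$.
\end{enumerate}
\end{lemma}

\pf The function $\psi_b(v):=\min\{\langle u,v\rangle;\;u\in\supp(b)\}$
is concave, and $\psi_{bc}=\psi_b+\psi_c$. A fraction $h/b$ has a
witness on $\varrho$ if and only if $\psi_b$ is linear on $\varrho$ and
$\psi_h\ge\psi_b$ there. If a sum of two concave functions is linear,
then so are the summands. Hence the condition passes from $hc/bc$ to
$h/b$, which gives i).

For ii), let $u$ be a witness on $\tau$ and $u'$ one on $\varrho$. Then
$u-u'$ is non--negative on $\varrho$ and vanishes on
$\tau\cap\varrho^\circ$. So it vanishes on $\varrho$, and $u$ is a
witness on $\varrho$ as well. \qed

\begin{proposition}\label{localrings}
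Let $f\colon X\to Z$ be a dominant $H$--invariant morphism to a
prevariety. Then $\OO_{Z,f(\eta_\omega)}\subset\OO_{Y,p(\eta_\omega)}$
holds in $\CC(T)$ for every $\omega\in\Omega(X)$.
\end{proposition}

\pf Set $\OO_\omega:=\OO_{Z,f(\eta_\omega)}$. Call a cone $\kappa$
{\it admissible} for $\omega$ if
$$\sigma_\omega\subset\kappa,\qquad
\sigma_\omega\cap\kappa^\circ\ne\emptyset,\qquad
\OO_\omega\subset A_\kappa .$$
The first two conditions make $A_\kappa\subset A_{\sigma_\omega}$ a
local inclusion. So, given these, it suffices for the third one that
$\OO(V)\subset A_\kappa$ for some affine neighbourhood $V$ of
$f(\eta_\omega)$.

First we show that there is a largest admissible cone $\kappa_\omega$.
Write finitely many non--zero generators of $\OO(V)$ in lowest terms,
and choose witnesses $u_i$ for them on $\sigma_\omega$. Let $K$ be the
largest cone on which all the $u_i$ remain witnesses. It is defined by
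finitely many rational inequalities. The smallest face $\kappa_\omega$
of $K$ containing $\sigma_\omega$ is admissible. By Lemma \ref{newton}
ii), any admissible $\kappa$ lies in $K$. As $\kappa^\circ$ meets the
face $\kappa_\omega$, we get $\kappa\subset\kappa_\omega$.

Next, let $\omega'\prec\omega$ and let $\kappa'$ be the smallest face
of $\kappa_\omega$ containing $\sigma_{\omega'}$. We claim that
$\kappa_{\omega'}=\kappa'$. The set $V$ contains $f(\eta_{\omega'})$,
and $\OO(V)\subset A_{\kappa_\omega}\subset A_{\kappa'}$. Thus
$\kappa'$ is admissible for $\omega'$, and
$\kappa'\subset\kappa_{\omega'}$. Conversely, $\kappa_{\omega'}^\circ$
meets $\kappa_\omega$, so Lemma \ref{newton} yields
$$\OO_\omega\subset A_{\kappa_{\omega'}}\cap A_{\kappa_\omega}
\subset A_{\kappa_{\omega'}+\kappa_\omega}.$$
For the same reason, $\kappa_\omega^\circ$ lies in the relative
interior of $\kappa_{\omega'}+\kappa_\omega$ (see \cite{AH2}, Lemma
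5.1). Hence this sum is admissible for $\omega$, which means
$\kappa_{\omega'}\subset\kappa_\omega$. Since $\kappa_{\omega'}^\circ$
meets the face $\kappa'$, the claim follows.

The cone $\kappa_0$ contains zero in its relative interior. So it is a
linear subspace, and it is the minimal face of every $\kappa_\omega$.
It contains the subspace $L$ corresponding to $H$, because
$\OO_0=\CC(Z)\subset\CC(T)^H=A_L$.

Let $Y'_\omega$ be the affine toric variety of the cone
$\kappa_\omega/\kappa_0$ in $N/(\kappa_0\cap N)$. On the labelled faces
of these cones, consider the equivalence relation generated by
$(\tau,\omega')\sim(\tau,\omega)$, where $\omega'\prec\omega$ and
$\tau$ is a face of $\kappa_{\omega'}/\kappa_0$. It identifies only
equal cones, it identifies all zero cones, and it passes to faces.
Hence it glues the $Y'_\omega$ to a toric prevariety $Y'$ (see
\cite{AH2}, Remark 2.6).

The maps $X_\omega\to Y'_\omega$ combine to an $H$--invariant toric
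morphism $p'\colon X\to Y'$ with
$\OO_{Y',p'(\eta_\omega)}=A_{\kappa_\omega}$. As $p'$ factors through
$p$, we obtain
$\OO_\omega\subset A_{\kappa_\omega}\subset\OO_{Y,p(\eta_\omega)}$. \qed

\begin{lemma}\label{components}
The connected components of the fibre of $p$ over a point of the orbit
$\nu$ correspond bijectively to those of $\pp^{-1}(\nu)$. Every
$H$--invariant morphism $f\colon X\to Z$ to a prevariety is constant on
each of them.
\end{lemma}

\pf We may assume that $f$ is dominant. Let $K\subset T$ be the
isotropy group of the distinguished point $y_\nu\in Y$. It is a torus,
since $P$ is surjective. By \cite{AH2}, Proposition 3.5, the fibre over
$ty_\nu$ is the union of the sets $tKx_\omega$ with
$\omega\in\pp^{-1}(\nu)$.

For such an $\omega$ and a one parameter subgroup $\lambda_v$ of $K$,
consider the curve $\gamma(s):=\lambda_v(s)x_\omega$ on $C:=\CC^*$. If
$v\in\sigma_{\omega_1}^\circ$ for some $\omega_1\in\pp^{-1}(\nu)$ with
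$\omega\prec\omega_1$, we extend it to $C:=\CC$ by
$\gamma(0):=x_{\omega_1}$. The translates of these curves connect all
sets $tKx_\omega$ belonging to one component of $\pp^{-1}(\nu)$, and
the union of these sets is closed in the fibre. This proves the first
assertion.

By Proposition \ref{localrings}, there is a morphism $g$ defined near
$p(\eta_\omega)$ with $f=g\circ p$ near $\eta_\omega$. Thus the map
$$T\times C\to Z,\qquad (t,s)\mapsto f(t\gamma(s))$$
equals $g(ty_\nu)$ on a dense open set. Its derivative along $C$
vanishes there, and hence everywhere. So $f$ is constant on every
translate of $\gamma$. \qed

\pfof{Theorem \ref{toric}} Assume ii), and let $f\colon X\to Z$ be
$H$--invariant. We may assume that $f$ is dominant. By Lemma
\ref{components}, $f=g\circ p$ for a unique map of sets $g$, and $g$ is
continuous because $p$ is submersive. Let $V\subset Z$ be open and
$a\in\OO(V)$. Proposition \ref{localrings} for $\omega=0$ gives
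$f^*a=p^*a'$ with $a'\in\CC(Y)$. If $a'$ had a pole in $g^{-1}(V)$,
then $1/a'$ would be regular and zero at some point $y\in g^{-1}(V)$.
This is impossible, since $p^*a'$ is regular along the non--empty fibre
over $y$. As $Y$ is normal, $a'$ is regular on $g^{-1}(V)$, and it
equals $a\circ g$. So $g$ is a morphism, and $p$ is a categorical
prequotient.

Assume i), and let $q\colon X\to Q$ be the categorical prequotient.
Write $p=h\circ q$. By Proposition \ref{top} and Lemma
\ref{components}, the points of $Q$ correspond to the connected
components of the fibres of $p$. So $h$ is quasi--finite. It is
birational, since $\pp^{-1}(0)$ has a least element. By Zariski's Main
Theorem, $h$ is an open embedding on every separated open subset of
$Q$. In particular, $Q$ is normal.

By the universal property, the abstract group $T$ acts on $Q$ by
automorphisms, and $q$ and $h$ are equivariant. There are only finitely
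many maximal separated open subsets of $Q$ (see \cite{BB}, Theorem 1).
Since $T$ is divisible, it stabilizes each of them. So $h$ identifies
them with $T$--stable open subsets of $Y$. Therefore $Q$ is a toric
prevariety and $q$ is toric. The universal property of $p$ now provides
an inverse of $h$, and ii) follows from Proposition \ref{top}.

It remains to compare ii) and iii). In view of Lemma \ref{components},
we have to show that $p$ is submersive if and only if the displayed
equalities hold. By \cite{AH3}, Proposition 1.2, the equality for $\nu$
says that $p^{-1}(Y_\nu)\to Y_\nu$ is weakly proper, that is, every
germ of a curve lifts after a ramified base change. Such maps are
submersive (see \cite{AC}, Section 1).

Conversely, suppose that the equality fails for $\nu$. Choose a lattice
vector $v\in\sigma_\nu^\circ$ outside the union, and let $C$ be the
image of $\lambda_v$ in the torus of $Y$. Its closure in $Y_\nu$ is
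$C\cup\{y_\nu\}$. For $\omega\in\pp^{-1}(\nu)$, choose integral forms
$$u\in P(\sigma_\omega)^\vee,\quad u'\in\sigma_\nu^\vee
\qquad\hbox{with}\quad \langle u',v\rangle=-\langle u,v\rangle>0 .$$
The function $p^*\chi^u\cdot p^*\chi^{u'}$ is regular on $X_\omega$. It
equals one over $C$ and zero over $y_\nu$. Hence $p^{-1}(C)$ is closed
in $p^{-1}(Y_\nu)$, and $p$ is not submersive. \qed

Even a surjective toric prequotient with connected fibres need not be
categorical:

\begin{example}
Let $X\subset\CC^9$ be given by the cones
$\sigma_1:=\cone(e_1,\dots,e_4,e_9)$ and
$\sigma_2:=\cone(e_5,\dots,e_8,e_9)$. Define
$P\colon\ZZ^9\to\ZZ^3$ by $P(e_i):=(w_i,1)$, where $w_1,\dots,w_9$ are
$$(1,1),\ (0,1),\ (-1,-1),\ (0,-1),\ (-1,1),\ (-1,0),\ (1,-1),\ (1,0),\
(0,0).$$
Let $H$ correspond to $\ker(P)$. The vector $P(e_9)$ is interior to
both $P(\sigma_i)$. So every invariant toric morphism maps $X$ into a
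single affine chart. Hence the toric prequotient is the affine toric
variety of $\sigma:=P(\sigma_1)+P(\sigma_2)$, the cone over the square
$[-1,1]^2$.

All fibres of $\pp$ are non--empty and connected. Indeed, the fibre
over a proper face of $\sigma$ has a largest element, and in the fibre
over $\sigma$ the two maximal elements share the ray of $e_9$. But
$(-1,2,2)\in\sigma$ lies in neither $P(\sigma_i)$. Thus there is no
categorical prequotient. \quad$\diamondsuit$
\end{example}

\section{Chains of Orbits}

In this section $X$ is a normal variety with a $\CC^*$--action, and
$p\colon X\to Y$ is an invariant projective morphism. We need the
classical fact that orbits degenerate to chains of orbits (compare
\cite{BS}) in the following form.

\begin{lemma}\label{chains}
For every $\ell$ there is an $\ell'$ with
$\overline{R_\ell}\subset R_{\ell'}$.
\end{lemma}

\pf Line bundles on normal varieties with a torus action can be
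linearized (see \cite{KKLV}). Hence $X$ embeds equivariantly into
$\PP({\cal F})$ for a graded coherent sheaf
${\cal F}=\bigoplus_w{\cal F}_w$ on $Y$. Let $n$ be the number of
non--zero summands. The maps sending $x$ to the limits of $tx$ for
$t\to0$ and $t\to\infty$ are constructible. So $R_1$ and $R_\ell$ are
constructible.

Let $(x,x')\in\overline{R_\ell}$. By curve selection and properness of
$p$, there are a smooth connected curve $C$, a point $0\in C$ and
morphisms $a_0,\dots,a_\ell\colon C\to X$ with $a_0(0)=x$,
$a_\ell(0)=x'$ and $(a_{i-1}(c),a_i(c))\in R_1$ for general $c$. Let
$\Sigma_i\subset C\times X$ be the closure of the set of all
$(c,ta_i(c))$. It is irreducible and proper over $C$, with irreducible
general fibre. Hence its fibre $E_i$ over $0$ is connected, invariant
and of dimension at most one.

A fixed point $z\in E_i$ lies in some $\PP({\cal F}_w)$. The rational
projection from $\PP({\cal F})$ to $\PP({\cal F}_w)$ is defined at $z$,
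fixes $z$ and is constant on orbits. Its restriction to $\Sigma_i$
therefore comes from a morphism $C\to\PP({\cal F}_w)$, whose value at
$0$ is $z$. So $E_i$ has at most $n$ fixed points. It is thus a finite
union of orbit closures, and $E_i\times E_i\subset R_n$.

Finally, $\Sigma_{i-1}\cap\Sigma_i$ is proper and dominant over $C$. So
$E_{i-1}$ meets $E_i$, and $(x,x')\in R_{n(\ell+1)}$. \qed

\section{Contracting Rational Curves}

Let $\varrho\colon M\to V$ be a projective surjection of varieties,
where $M$ is smooth, and let $D$ be a divisor on $M$. Let
$B_1,\dots,B_s\subset V$ be smooth irreducible locally closed
subvarieties of positive codimension with pairwise disjoint closures.
For each $i$, let $S_i\subset\varrho^{-1}(B_i)$ be a subvariety that is
isomorphic to $\PP^1\times B_i$ over $B_i$. We refer to the curves
$\PP^1\times\{b\}$ as {\it lines} and assume that $D$ has degree one on
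them. Write $B$ and $S$ for the unions of the $B_i$ and of the $S_i$.

By {\it shrinking} we mean removing from $V$ a proper closed subset of
each $\overline{B_i}$ and restricting all data accordingly.

\begin{proposition}\label{contract}
After shrinking, there are
\begin{enumerate}
\item a projective birational morphism $M'\to M$, which is an
isomorphism over $V\setminus B$, and a closed subset $S'\subset M'$
mapping isomorphically onto $S$,
\item a smooth $\CC^*$--variety $W$ with an invariant
quasi--projective morphism to $V$,
\item an equivariant $V$--morphism $U\to W$, which is an isomorphism
over $V\setminus B$, where
$U:=\Spec_{M'}\bigoplus_{j\in\ZZ}\OO_{M'}(jD)$,
\end{enumerate}
with the following property: If two points of $U$ lie over the same
line of $S'$, then the orbit closures of their images in $W$ meet.
\end{proposition}

\pf After shrinking, $B$ is closed in $V$, and $S$ is a smooth closed
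subset of $M$. We write $I_S$ for its ideal sheaf.

\medskip

{\it Step 1: Making the normal bundle negative.}\enspace Let $A_0$ be a
high power of a $\varrho$--ample line bundle and $A:=A_0^{\otimes2}$.
Then $A_0$ is $\varrho$--very ample, $I_S\otimes A_0$ is
$\varrho$--generated and $R^1\varrho_*(I_S\otimes A)=0$. On the generic
line of $S_i$, a projective line over the field $\CC(B_i)$, the
conormal bundle of $S_i$ splits as $\bigoplus_\mu\OO(e_\mu)$. Let $a$
be the degree of $A$ on this line and $k_\mu:=e_\mu+a$. We take the
power so high that, for every $i$,
$$0<\min k_\mu,\qquad \max k_\mu\le2\min k_\mu .\leqno{(*)}$$

After shrinking, there is a section $\varphi\in H^0(S,A)$ whose zero
scheme $F$ is finite and \'etale over $B$. Let $M'\to M$ be the blow--up
of $F$, with exceptional divisor $E$, and let $S'$ be the strict
transform of $S$. Then $M'$ is smooth, $S'\cong S$ and
$$I_S\OO_{M'}=I_{S'}(-E).$$
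Since $E$ cuts out $F$ on $S'$, the conormal bundle of $S_i'$ is
$\bigoplus_\mu\OO(k_\mu)$ on the generic line.

\medskip

{\it Step 2: The contraction.}\enspace The section $\varphi$ lifts to
$M$ locally over $V$. So $I_F\otimes A$ is $\varrho$--generated, and
${\cal E}:=\varrho_*(I_F\otimes A)$ fits into an exact sequence
$$0\to\varrho_*(I_S\otimes A)\to{\cal E}\to\OO_B\cdot\varphi\to0 .$$
The line bundle $A(-E)$ defines a morphism $M'\to\PP({\cal E})$, and
the above quotient defines a copy of $B$ in $\PP({\cal E})$. By the
formula for $I_S\OO_{M'}$, the scheme--theoretic preimage of this copy
is $S'$.

On $M'\setminus S'$ the morphism is quasi--finite. Indeed, at any point
of this set some section of $I_S\otimes A_0$, viewed as a section of
$A_0(-E)$, does not vanish. Its products with the sections of $A_0$
determine the image of the point in $M$. Moreover, $A(-E)$ is ample on
the fibres of $M'\to M$.

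Let $c\colon M'\to\overline{M}$ be the Stein factorization of
$M'\to\PP({\cal E})$. Then $\overline{M}$ is projective over $V$, the
map $c$ is an isomorphism outside $S'$, and its other fibres are the
lines of $S'$.

\medskip

{\it Step 3: A regular graded ring.}\enspace Set
${\cal R}_j:=c_*\OO_{M'}(jD)$. Fix $i$, let $o$ be the generic point of
$c(S_i')$, and let $R=\bigoplus_jR^j$ be the direct sum of the stalks
of the ${\cal R}_j$ at $o$. Then $R^0$ is the local ring of $o$. Let
$\mm$ be its maximal ideal. The residue field is $\kappa:=\CC(B_i)$.

We work over $\Spec R^0$. By Step 2, the closed fibre of $c$ is the
reduced line $\PP^1_\kappa$, with ideal sheaf
$I:=I_{S'}=\mm\OO_{M'}$. Let $r$ be the codimension of $S_i$ in $M$.
Then
$$I^l/I^{l+1}={\rm Sym}^l\bigl(\OO(k_1)\oplus\dots\oplus\OO(k_r)\bigr).$$
By $(*)$, the group $H^1(I^l/I^{l+1}(D))$ vanishes for $l\ge1$, and
$H^1(I^l/I^{l+1}(-k_\mu D))$ vanishes for $l\ge2$. Hence the theorem on
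formal functions (see \cite{EGA}, 4.1.5 and 4.1.7) yields sections
$$x_0,x_1\in R^1,\qquad y_\mu\in H^0(I(-k_\mu D))\subset R^{-k_\mu}$$
such that $x_0,x_1$ restrict to coordinates on $\PP^1_\kappa$ and
$y_\mu$ induces the inclusion of the $\mu$--th summand of $I/I^2$.

The monomials $x^\alpha y^\beta$ of degree $j$ with $|\beta|=l$ induce
a $\kappa$--basis of $H^0(I^l/I^{l+1}(jD))$. So, modulo
$H^0(I^l(jD))$ for any given $l$, the finite $R^0$--module $R^j$ is
generated by monomials. Likewise, $\mm=H^0(I)$ is generated modulo
$H^0(I^l)$ by monomials with $\beta\ne0$. By the same theorem, the
submodules $H^0(I^l(jD))$ define the $\mm$--adic topology of $R^j$.
Nakayama's lemma now shows that the respective monomials generate $R^j$
and $\mm$.

Thus $R$ is generated over $R^0$ by $x_0,x_1,y_1,\dots,y_r$. Sections
of negative degree vanish on the line, so
${\mathfrak M}:=\mm\oplus\bigoplus_{j\ne0}R^j$ is an ideal. It contains
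every proper homogeneous ideal, and it is generated by these $r+2$
elements.

\medskip

{\it Step 4: The variety $W$.}\enspace Let $k$ be the maximum of all
$k_\mu$, taken over all $i$. Let $W$ be the relative spectrum over
$\overline{M}$ of the subalgebra of $\bigoplus_j{\cal R}_j$ generated
in the degrees $|j|\le k$. This is a $\CC^*$--variety of dimension
$\dim M+1$ with good quotient $W\to\overline{M}$. There is a natural
morphism $U\to W$, which is an isomorphism over
$\overline{M}\setminus c(S')$.

By Step 3, the stalk of our subalgebra at $o$ is $R$. The local ring
$R_{\mathfrak M}$ has dimension $\dim W-\dim B_i=r+2$, so it is
regular. The singular locus of $W$ is closed and invariant. As it does
not contain ${\mathfrak M}$, it misses the whole fibre over $o$. Its
image in $\overline{M}$ is therefore a nowhere dense closed subset of
$c(S')$, and after shrinking, $W$ is smooth.

Finally, two points of $U$ over the same line of $S'$ are mapped to one
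fibre of the good quotient $W\to\overline{M}$. Hence the orbit closures
of their images meet. \qed

\section{Varieties as Quotients of Smooth Varieties}

Let $Y$ be a normal variety, and fix a resolution $\pi\colon\tY\to Y$,
that is, a projective birational morphism from a smooth variety. A
rational curve is the image of a non--constant morphism from $\PP^1$. A
closed set is {\it rationally chain connected} if any two distinct
points of it are joined by a chain of rational curves inside it. We can
now state our main results.

\begin{theorem}\label{main1}
The following statements are equivalent:
\begin{enumerate}
\item $Y$ is the categorical quotient of a smooth variety by some
algebraic group.
\item There is a smooth $\CC^*$--variety $X$ with a projective morphism
$X\to Y$ that is a categorical prequotient.
\item $Y$ is the categorical prequotient of a smooth quasi--affine
variety by a torus.
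\item There are finitely many rational curves $C_1,\dots,C_s$ in fibres
of $\pi$ such that every morphism from $\tY$ to a variety that
contracts all $C_i$ factors through $\pi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
The following statements are equivalent:
\begin{enumerate}
\item There are a smooth variety $X$ with an action of a connected
linear algebraic group and a proper surjection $p\colon X\to Y$ whose
fibres are the orbit classes.
\item The same holds with the group $\CC^*$ and a projective morphism
$p$.
\item All fibres of $\pi$ are rationally chain connected.
\end{enumerate}
Any such $p$ is a categorical prequotient over every open subset of
$Y$.
\end{theorem}

Both theorems rest on one construction. By a {\it family of rational
curves over $Y$} we mean a morphism $f\colon\PP^1\times B\to\tY$, where
$B$ is a smooth affine variety, such that every $f(\PP^1\times\{b\})$
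is a rational curve in a fibre of $\pi$.

\begin{proposition}\label{realize}
Let $f_i\colon\PP^1\times B_i\to\tY$ be finitely many families of
rational curves over $Y$. Then there are a smooth $\CC^*$--variety $X$,
an invariant projective morphism $p\colon X\to Y$ and a morphism
$s\colon\tY\to X$ with $p\circ s=\pi$ such that
\begin{enumerate}
\item every orbit class of $X$ meets $s(\tY)$,
\item $s$ maps each curve $f_i(\PP^1\times\{b\})$ into one orbit class.
\end{enumerate}
\end{proposition}

\pf Embed the $B_i$ into some $\PP^m$, $m\ge1$, such that their
closures are pairwise disjoint and miss a point $b_0$. Set
$$M:=\tY\times\PP^1\times\PP^m,\qquad V:=Y\times\PP^m,$$
and let $D$ be the pullback of a divisor of bidegree $(1,-1)$ on
$\PP^1\times\PP^m$. The map $(\xi,b)\mapsto(f_i(\xi,b),\xi,b)$ embeds
$\PP^1\times B_i$ as a subvariety $S_i\subset M$. Its image in $V$ is a
copy of $B_i$. So Proposition \ref{contract} applies and provides
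$U\to W$.

The $\CC^*$--torsor on $\PP^1\times\PP^m$ defined by our divisor is
$$Q:=\{[x:z]\in\PP^{m+2};\;0\ne x\in\CC^2,\ 0\ne z\in\CC^{m+1}\},$$
with the action $t\cdot[x:z]=[tx:z]$. Let $Y_0\subset Y$ be the open
set over which $\pi$ is an isomorphism. The closures of the $B_i$ in
$V$ meet neither $Y_0\times\PP^m$ nor $Y\times\{b_0\}$. Thus, writing
$q\colon W\to Y$ for the natural map, we have
$q^{-1}(Y_0)=Y_0\times Q$. Moreover, a point $e\in Q$ over $b_0$
defines a morphism
$$s\colon\tY\to W,\qquad \widetilde y\mapsto(\widetilde y,e).$$

Next we complete $W$ over $Y$. Choose a linearized $q$--very ample line
bundle ${\cal L}$ on $W$. The complement of $Q$ in $\PP^{m+2}$ has
codimension at least two. So over $Y_0$ the bundle ${\cal L}$ and its
sections extend to $Y_0\times\PP^{m+2}$, and the extension has positive
degree on the fibres. Choose a graded coherent subsheaf
${\cal F}\subset q_*{\cal L}$ that equals $q_*{\cal L}$ over $Y_0$ and
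defines an immersion $W\to\PP({\cal F})$. The closure of $W$ in
$\PP({\cal F})$ equals $Y_0\times\PP^{m+2}$ over $Y_0$.

Let $X$ be an equivariant resolution of this closure that is an
isomorphism over the smooth locus (see \cite{Ko}, Chapter 3). Then $X$
is projective over $Y$ and contains $W$ and $Y_0\times\PP^{m+2}$ as
open subsets.

Let $\Gamma\subset X\times_Y\tY$ be the closure of the graph of the
projection from $Y_0\times Q$ to $Y_0$. Then $\Gamma\to X$ is proper
and dominant, hence surjective. Any two points $[x:z]$ and $[x':z']$ of
$Q$ are linked in $\PP^{m+2}$ through $[x:z']$, the common limit points
being $[x:0]$ and $[0:z']$. So $(x,s(\widetilde y))\in R_2$ for all
$(x,\widetilde y)$ in a dense subset of $\Gamma$. By Lemma
\ref{chains}, there is an $\ell$ with
$$(x,s(\widetilde y))\in R_\ell\qquad\hbox{for all }
(x,\widetilde y)\in\Gamma .\leqno{(**)}$$
This proves i).

The morphism $U\to X\times\tY$, given by $U\to W$ and $U\to M\to\tY$,
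has its image in $\Gamma$. Indeed, $U$ is irreducible, and this holds
over $Y_0$. Let $b\in B_i$ be a point that survived the shrinking, and
let $\xi,\xi'\in\PP^1$. Choose points of $U$ over the corresponding two
points of $S_i'$. By Proposition \ref{contract}, their images in $X$
form a pair in $R_1$. Together with $(**)$ this gives
$$\bigl(s(f_i(\xi,b)),\,s(f_i(\xi',b))\bigr)\in R_{2\ell+1}.$$
Such points $b$ are dense in the original $B_i$. So ii) follows from a
second application of Lemma \ref{chains}. \qed

\pfof{Theorem \ref{main1}} Both ii) and iii) imply i). We show that i)
implies iv). Let $p\colon X\to Y$ be a categorical quotient with $X$
smooth; note that $p$ is surjective. By Hironaka's elimination of
indeterminacies (see \cite{Ko}, Chapter 3), there is a sequence
$X'\to X$ of blow--ups with smooth connected centres such that $p$
lifts to a morphism $p'\colon X'\to\tY$.

For each blow--up, choose a line in a non--trivial fibre and a rational
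curve in $X'$ mapping onto this line. This is possible, since morphisms
from $\PP^1$ lift along smooth blow--ups: one takes the strict
transform, or a section of a projective bundle over $\PP^1$. Let
$C_1,\dots,C_s$ be those images under $p'$ of the chosen curves that
are not points. They lie in fibres of $\pi$.

Let $g\colon\tY\to Z$ be a morphism to a variety that contracts the
$C_i$. Then $g\circ p'$ contracts one line in a fibre of the last
blow--up. By the rigidity lemma, it contracts all such lines, as they
form a connected family. So it descends along this blow--up by Remark
\ref{descent}. Repeating the argument, we obtain a morphism $X\to Z$.
It equals $g\circ\pi^{-1}\circ p$ on a dense invariant open set and is
therefore invariant. Hence it is of the form $g'\circ p$, and
$g=g'\circ\pi$.

Now assume iv). First we extend this property to morphisms
$g\colon\tY\to Z$ to prevarieties. Replacing $g$ by $(g,\pi)$, we may
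assume that its fibres are complete. For an affine open $Z_1\subset Z$,
embed $g^{-1}(Z_1)$ as an open subset of a normal variety proper over
$Z_1$, and take the Stein factorization of the latter. A connected
component of a fibre of $g$ is open and closed in the enlarged fibre,
so it is a full fibre of the Stein map. We obtain a proper surjection
from $g^{-1}(Z_1)$ onto a normal variety whose fibres are these
components. By Remark \ref{descent}, these maps glue to a proper
surjection $\tY\to Z'$ through which $g$ factors. Since $\tY$ is
separated, so is $Z'$. If $g$ contracts the $C_i$, then so does
$\tY\to Z'$, and hence $g$ factors through $\pi$.

Apply Proposition \ref{realize} to the curves $C_i$, each regarded as a
family over a point. Let $f\colon X\to Z$ be an invariant morphism to a
prevariety. By \ref{realize} ii), the map $f\circ s$ contracts the
$C_i$. So $f\circ s=g\circ\pi$ for a morphism $g\colon Y\to Z$. The
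invariant maps $f$ and $g\circ p$ agree on $s(\tY)$, and by
\ref{realize} i) they agree everywhere. As $p$ is surjective, $g$ is
unique. This proves ii).

To deduce iii) from ii) we use a standard construction (compare
\cite{Ha}). Cover $X$ by affine open sets $X_1,\dots,X_n$. Since $X$ is
smooth and separated, $X_i$ is the non--vanishing locus of a section of
a line bundle $L_i$. Linearize the $L_i$, and let $\widehat X\to X$ be
the associated $(\CC^*)^n$--torsor. The sections become functions on
$\widehat X$ whose non--vanishing loci form an affine cover. So
$\widehat X$ is smooth and quasi--affine. The
$(\CC^*)^{n+1}$--invariant morphisms on $\widehat X$ are precisely the
pullbacks of the $\CC^*$--invariant morphisms on $X$. \qed

\pfof{Theorem \ref{main2}} The last assertion follows from Remark
\ref{descent}, and ii) implies i). Assume i). The orbit closures in $X$
are complete and unirational, hence rationally chain connected. So the
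same holds for the fibres of $p$. Choose $p'\colon X'\to\tY$ as in the
preceding proof. Rational curves lift along smooth blow--ups, and the
fibres of these are projective spaces. So the fibres of $X'\to Y$ are
rationally chain connected. As $p'$ is proper and dominant, they map
onto the fibres of $\pi$. This proves iii).

Assume iii). The scheme of morphisms from $\PP^1$ to fibres of $\pi$ is
a countable union of schemes of finite type. Hence all rational curves
in fibres of $\pi$ occur in a sequence $f_1,f_2,\dots$ of families over
$Y$. Let $K_n\subset\tY\times_Y\tY$ consist of the diagonal and the
pairs joined by a chain of at most $n$ members of $f_1,\dots,f_n$.
These constructible sets increase and exhaust $\tY\times_Y\tY$. Since
$\CC$ is uncountable, one of them is already the whole space.

Apply Proposition \ref{realize} to the corresponding families
$f_1,\dots,f_n$. By \ref{realize} ii), each set $s(\pi^{-1}(y))$ lies
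in one orbit class. By \ref{realize} i) and invariance of $p$, this
class is $p^{-1}(y)$. \qed

If $(Y,\Delta)$ is a klt pair, then the fibres of every resolution of
$Y$ are rationally chain connected (see \cite{HM}, Corollary 1.5). Thus
we obtain:

\begin{corollary}\label{klt}
Let $Y$ be a normal variety that is locally the underlying variety of a
klt pair. Then $Y$ is the categorical quotient of a smooth
quasi--affine variety by a torus. It is also the categorical quotient
and the space of orbit classes of a smooth $\CC^*$--variety $X$ that is
projective over $Y$. If $Y$ is projective, then so is $X$.
\quad$\square$
\end{corollary}

We conclude with examples that delimit the two theorems.

\begin{examples}
\begin{enumerate}
\item Let $Y$ be the Baily--Borel compactification of a Hilbert modular
variety of neat level and dimension $n\ge2$. In a projective toroidal
resolution, the fibres over the cusps are connected unions of complete
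toric varieties. So Theorem \ref{main2} applies. The cusps are not
rational singularities, and for $n\ge3$ they are not Cohen--Macaulay
(see \cite{Fr}). Hence the theorems of Boutot and Hochster--Roberts
fail for categorical quotients of smooth projective varieties by
$\CC^*$.
\item Let $Y$ be the affine cone over a smooth plane cubic and $\pi$
the blow--up of the vertex. The fibres of $\pi$ contain no rational
curve, and the identity of $\tY$ does not factor through $\pi$. So $Y$
is not a categorical quotient of any smooth variety by any algebraic
group.
\item Let $K\subset\PP^3$ be a smooth quartic with an irreducible
rational hyperplane section $C$. Let $Y$ be the affine cone over $K$
and $\pi$ the blow--up of the vertex. A morphism on $K$ that contracts
the ample curve $C$ maps the complement of a finite set into an affine
variety, and so it is constant. Thus \ref{main1} iv) holds. But $K$ is
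not rationally chain connected, so the conditions of Theorem
\ref{main2} fail. \quad$\diamondsuit$
\end{enumerate}
\end{examples}

\begin{thebibliography}{99}

\bibitem{AC} A.~A'Campo--Neuen: Weakly Proper Toric Quotients.
arXiv:math/0003204.

\bibitem{AH1} A.~A'Campo--Neuen, J.~Hausen: Quotients of Toric
Varieties by the Action of a Subtorus. T\^ohoku Math. J. {\bf 51},
1--12 (1999).

\bibitem{AH2} A.~A'Campo--Neuen, J.~Hausen: Toric Prevarieties and
Subtorus Actions. arXiv:math/9912229.

\bibitem{AH3} A.~A'Campo--Neuen, J.~Hausen: Examples and
Counterexamples for Existence of Categorical Quotients.
arXiv:math/0002096.

\bibitem{ACH} I.~V.~Arzhantsev, D.~Celik, J.~Hausen: Factorial
Algebraic Group Actions and Categorical Quotients. arXiv:0908.0443.

\bibitem{BB} A.~Bia\l ynicki--Birula: Finiteness of the Number of
Maximal Open Subsets with Good Quotients. Transform. Groups {\bf 3},
301--319 (1998).

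\bibitem{BS} A.~Bia\l ynicki--Birula, A.~J.~Sommese: Quotients by
$\CC^*$ and ${\rm SL}(2,\CC)$ Actions. Trans. Amer. Math. Soc.
{\bf 279}, 773--800 (1983).

\bibitem{Bo} J.-F.~Boutot: Singularit\'es rationnelles et quotients par
les groupes r\'eductifs. Invent. Math. {\bf 88}, 65--68 (1987).

\bibitem{BGLM} L.~Braun, D.~Greb, K.~Langlois, J.~Moraga: Reductive
Quotients of klt Singularities. Invent. Math. {\bf 237} (2024).

\bibitem{Co} D.~Cox: The Homogeneous Coordinate Ring of a Toric
Variety. J. Algebraic Geometry {\bf 4} (1995).

\bibitem{Fr} E.~Freitag: Lokale und globale Invarianten der
Hilbertschen Modulgruppe. Invent. Math. {\bf 17}, 106--134 (1972).

\bibitem{EGA} A.~Grothendieck: \'El\'ements de g\'eom\'etrie
alg\'ebrique III, premi\`ere partie. Publ. Math. IH\'ES {\bf 11}
(1961).

\bibitem{HM} C.~Hacon, J.~McKernan: On Shokurov's Rational
Connectedness Conjecture. Duke Math. J. {\bf 138}, 119--136 (2007).

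\bibitem{Ha} J.~Hausen: Equivariant Embeddings into Smooth Toric
Varieties. Canad. J. Math. {\bf 54}, 554--570 (2002).

\bibitem{HR} M.~Hochster, J.~L.~Roberts: Rings of Invariants of
Reductive Groups Acting on Regular Rings are Cohen--Macaulay. Adv.
Math. {\bf 13}, 115--175 (1974).

\bibitem{KKLV} F.~Knop, H.~Kraft, D.~Luna, T.~Vust: Local Properties of
Algebraic Group Actions. DMV Seminar {\bf 13}, 63--75. Birkh\"auser,
Basel, 1989.

\bibitem{Ko} J.~Koll\'ar: Lectures on Resolution of Singularities.
Princeton University Press, Princeton, 2007.

\bibitem{Lu} D.~Luna: Slices \'etales. M\'em. Soc. Math. France
{\bf 33}, 81--105 (1973).

\bibitem{Th} M.~Thaddeus: Geometric Invariant Theory and Flips. J.
Amer. Math. Soc. {\bf 9}, 691--723 (1996).

\bibitem{Wl} J.~W\l odarczyk: Birational Cobordisms and Factorization
of Birational Maps. J. Algebraic Geometry {\bf 9}, 425--449 (2000).

\end{thebibliography}

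\end{document}
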